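\documentclass[aip,apl,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{braket}
\allowdisplaybreaks[3]
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact residual-$ZZ$ cancellation and a fixed-time two-qubit gate accurate to all orders for Kerr-cat qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coupler between Kerr-cat qubits should leave no $ZZ$ coupling when idle and no leakage after a fast gate.
Existing single-resonator schemes cancel the coupling perturbatively at a tuned flux bias, and they rely on the energy gap of the qubits during the gate.
We show that, in the same circuit, reversing the sign of one pump makes the residual $ZZ$ coupling exactly zero.
This holds for every cat amplitude $\alpha$ and every static bias, without the rotating-wave approximation.
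We then prove that, for any prescribed gate time and any integer $N$, weak modulation of the two qubit frequencies realizes an $R_{ZZ}$ gate with worst-case infidelity $O(\alpha^{-2N})$ as $\alpha\to\infty$ at fixed gap and couplings.
The original sinusoidal pulse gives order $\alpha^{-2}$ in this limit.
The gate result ignores decoherence, holds for almost all parameter values, and allows a weak coupler nonlinearity and first-order counter-rotating corrections.
\end{abstract}

\maketitle

A Kerr parametric oscillator (KPO) stabilizes two coherent states $\ket{\pm\alpha}$, which serve as the logical states of a Kerr-cat qubit.\cite{Cochrane,Goto,Puri,Grimm}
Bit flips become rare as $\alpha$ grows, and error correction can exploit the resulting noise bias.\cite{Darmawan}
The behavior of gates at large $\alpha$ is therefore of particular interest.

The standard entangling operation is $\hat R_{ZZ}(\Theta)=\exp(-\ii\Theta\hat Z\hat Z/2)$.
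It has been studied with
beam-splitter coupling;\cite{Goto,Puri}
control of the pump phase;\cite{Masuda}
derivative-based pulse corrections;\cite{Xu}
optimized counterdiabatic terms;\cite{Kanao}
conditional driving;\cite{Chono}
and a parametrically driven coupler.\cite{Yurtseven}
The accelerated versions cancel selected transitions or optimize pulses numerically.
General Magnus-expansion methods\cite{Ribeiro,Roque} can correct a gate order by order, provided that the available controls reach every error that appears.
To our knowledge, this proviso has not been established to all orders for Kerr-cat qubits.

The interaction must also vanish between gates.
Aoki, Tomonaga, Mizuno, and Masuda\cite{Aoki} coupled two KPOs through one tunable resonator and chose its flux bias to cancel the $ZZ$ coupling in first-order perturbation theory.
Their simulations at $\alpha\approx2$, without decoherence, gave an idle infidelity below $3\times10^{-6}$ over $100\,\mu$s and a gate fidelity above $99.9\%$ in $18$\,ns.
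Aoki and Masuda\cite{AokiFF} later accelerated the gate by fast-forward scaling, which removes the coupler excitation in an effective model with the KPO states held fixed.
In both schemes the idle coupling is linear in an error of the coupler frequency, and excitation of the KPOs is suppressed only by their energy gap.

In this Letter we address both limitations in the same circuit.
First, we operate the KPOs in quadrature.
Masuda \textit{et al.}\cite{Masuda} used this configuration to null the first-order energy shift of two directly coupled KPOs, and the dependence on the pump phase has been measured.\cite{Yamaji}
We show that time reversal makes the null exact in the full circuit.
(Time reversal has also been used to explain level doublets of a single KPO.\cite{Khalouf})
Second, and mainly, we prove that the existing bias lines suffice to cancel leakage to every order in $1/\alpha$, however short the gate time is compared with the inverse gap.
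We set $\hbar=1$ and consider unitary evolution throughout.

Before introducing the circuit, we explain how a symmetry can forbid $ZZ$ coupling.
Let $\hat C$ be complex conjugation in the Fock basis, and let $\hat\Pi$ be the total photon-number parity.
Suppose that orthonormal logical states satisfy
\begin{gather}
\ket{\widetilde{0,1}}=\hat C\ket{\widetilde{0,0}},\quad
\ket{\widetilde{1,1}}=\hat\Pi\ket{\widetilde{0,0}},\notag\\
\ket{\widetilde{1,0}}=\hat\Pi\hat C\ket{\widetilde{0,0}},
\label{eq:cov}
\end{gather}
and let $\hat P$ project onto their span.

\textit{Result 1.}
Let $\hat H(t)$ commute with $\hat C$ and $\hat\Pi$ and obey $\hat H(t_f-t)=\hat H(t)$.
Let $\hat U$ be its propagator from $0$ to $t_f$.
Then the four amplitudes $\braket{\widetilde{l,m}|\hat U|\widetilde{l,m}}$ are equal.
Equivalently, the $\hat Z\hat Z$, $\hat Z\hat I$, and $\hat I\hat Z$ components of $\hat P\hat U\hat P$ are exactly zero.

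To prove this, note that conjugation by $\hat C$ reverses the sign of $\ii$ in the time-ordered exponential.
The symmetry in time allows the ordering to be reversed as well, so $\hat C\hat U\hat C=\hat U^\dag$.
Antiunitarity then gives, for every $\psi$,
\begin{align}
\braket{\hat C\psi|\hat U|\hat C\psi}=\braket{\psi|\hat U^\dag|\psi}^*=\braket{\psi|\hat U|\psi}.
\end{align}
The remaining equalities follow from $[\hat\Pi,\hat U]=0$.
For static $\hat H$, the energies $E_{l,m}=\braket{\widetilde{l,m}|\hat H|\widetilde{l,m}}$ coincide for the same reason, so
$\zeta_{ZZ}=E_{0,0}-E_{0,1}-E_{1,0}+E_{1,1}=0$.

We now turn to the circuit of Ref.~\onlinecite{Aoki}, in which KPOs $1$ and $2$ and a resonator c are coupled capacitively.
Its laboratory-frame Hamiltonian is
\begin{align}
\hat H^{\rm lab}(t)&=2e^2\hat{\boldsymbol n}^{\rm T}M^{-1}\hat{\boldsymbol n}
-\sum_{\lambda}2N_\lambda E^J_\lambda\cos\frac{\tilde\varphi_\lambda(t)}{2}\cos\frac{\hat\varphi_\lambda}{N_\lambda},\notag\\
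\tilde\varphi_\lambda(t)&=\tilde\varphi^{\rm bias}_\lambda-2\pi\epsilon_{p,\lambda}\cos(\omega_pt).
\label{eq:lab}
\end{align}
Here $M$ is the capacitance matrix and $\hat n_\lambda$ is conjugate to $\hat\varphi_\lambda$.
Subsystem $\lambda\in\{1,2,\cc\}$ contains $N_\lambda$ superconducting quantum interference devices with junction energy $E_\lambda^J$, and $\epsilon_{p,\cc}=0$.
Up to a constant, the effective Hamiltonian derived there, in the frame rotating at $\omega_p/2$, is $\hat H=\hat H_0+\hat H'$ with
\begin{align}
\hat H_0&=-\sum_{j=1,2}\frac{K_j}{2}\Big(\hat a_j^{\dag2}-\frac{p_j}{K_j}\Big)\Big(\hat a_j^2-\frac{p_j}{K_j}\Big)+\Delta_\cc\hat B^\dag\hat B,\notag\\
\hat H'&=\sum_{j=1,2}\delta_j\hat a_j^\dag\hat a_j+J(\hat a_1^\dag\hat a_2+\hat a_1\hat a_2^\dag)\notag\\
&\quad-\frac{K_\cc}{2}\hat a_\cc^{\dag2}\hat a_\cc^2+\hat H_{\rm cr}.
\label{eq:eff}
\end{align}
The parameters $K_\lambda$, $p_j$, $\Delta_\lambda$, and $g_{\lambda\lambda'}$ are the Kerr coefficients, pump amplitudes, detunings, and couplings.
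We have defined
\begin{gather*}
\hat B=\hat a_\cc+r_1\hat a_1+r_2\hat a_2,\quad r_j=g_{j\cc}/\Delta_\cc,\\
\delta_j=\Delta_j-r_j^2\Delta_\cc,\quad J=g_{12}-r_1r_2\Delta_\cc.
\end{gather*}
The term $\hat H_{\rm cr}$ collects the counter-rotating corrections of order $1/\omega_p$.
We need only two of its properties: it is an even polynomial in the ladder operators with real coefficients, and each monomial of degree $2m$ carries at least $m-1$ Kerr coefficients.

Reference~\onlinecite{Aoki} uses in-phase pumps, $p_1,p_2>0$.
Then $\hat C$ fixes each logical state and imposes no degeneracy.
We instead reverse the sign of $\epsilon_{p,2}$, so that $p_1>0>p_2$.
With $\alpha_j=\sqrt{|p_j|/K_j}$ and $\beta_j=r_j\alpha_j$, the coherent states
\begin{align}
\ket{\psi_{l,m}}=\ket{s_1\alpha_1,\ \ii s_2\alpha_2,\ -s_1\beta_1-\ii s_2\beta_2},
\label{eq:states}
\end{align}
where $s_1=(-1)^l$ and $s_2=(-1)^m$, are annihilated by $\hat H_0$ and transform as in Eq.~\eqref{eq:cov}.
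Symmetric orthonormalization preserves this property, because $\sum_{l,m}\ket{\psi_{l,m}}\bra{\psi_{l,m}}$ commutes with $\hat C$ and $\hat\Pi$.
So does projection onto a spectral subspace of $\hat H$, which means that exactly dressed logical states are covered too.

Both $\hat H$ and $\hat H^{\rm lab}(t)$ commute with $\hat C$ and $\hat\Pi$.
Result 1 therefore applies to $\hat H$ at all times, and to $\hat H^{\rm lab}$ at all multiples of the oscillation period $4\pi/\omega_p$.
It requires no relation among the capacitances, junction energies, or static biases.

The off-diagonal elements, which describe bit flips, are not forbidden, but they carry the small overlaps of the states \eqref{eq:states}.
As an example, add a coupler-frequency error $\delta\,\hat a_\cc^\dag\hat a_\cc$ to $\hat H_0$ and work to first order in $\delta$.
With in-phase pumps it generates $2\delta\beta_1\beta_2\hat Z\hat Z$.
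With antiphase pumps the diagonal part is a constant.
After this constant is subtracted, the element that flips qubit $j$ has modulus
\begin{align}
2|\delta|\beta_j\sqrt{\beta_1^2+\beta_2^2}\;\ee^{-2(\alpha_j^2+\beta_j^2)},
\end{align}
and the double flip carries both exponentials.
Table I of Ref.~\onlinecite{Aoki} gives $\alpha_1=2.06$, $\alpha_2=2.05$, $\beta_1=0.122$, and $\beta_2=0.063$.
The norm of the error generator thus falls from $1.5\times10^{-2}|\delta|$ to $1.1\times10^{-5}|\delta|$.
For $\delta/2\pi=10$\,kHz and an idle time of $100\,\mu$s, the corresponding worst-case infidelity falls from $9\times10^{-3}$ to below $5\times10^{-9}$.
Moreover, $\hat H_0$ is quadruply degenerate for any relative pump phase.
A pump-phase error hence produces $ZZ$ coupling only through the small terms in $\hat H'$, whereas in Ref.~\onlinecite{Masuda} it multiplies the full direct coupling.

Next we construct the gate.
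The biases of the two KPOs add a control term $\sum_ju_j(t)\hat a_j^\dag\hat a_j$.
By Result 1, a pulse that is symmetric in time cannot give an entangling $R_{ZZ}$ gate, so $(u_1,u_2)$ is taken around a loop.
For a slow loop the mechanism is simple.
The two controls change $\beta_1$ and $\beta_2$, and the coupler amplitude in Eq.~\eqref{eq:states} encloses an area whose orientation is $s_1s_2$.
The resulting geometric phase gives $\Theta\approx4\oint\beta_1\,\dd\beta_2$, as in qubus gates.\cite{Spiller}
Our proof does not assume slowness.

We take the large-cat limit
\begin{align}
K_\lambda=\eps^2k_\lambda,\quad\alpha_1=1/\eps,\quad\alpha_2=\rho/\eps,\quad\eps\to0,
\label{eq:limit}
\end{align}
with all other frequencies fixed.
In particular, the couplings and the limiting KPO gaps $\gamma_j=2|p_j|$ do not grow.
In the circuit, this corresponds to increasing $N_\lambda$ and $E_\lambda^J$ in proportion.

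We collect the parameters of $\hat H_0$ as $\theta=(\gamma_1,\gamma_2,\rho,r_1,r_2,\Delta_\cc)$, where the first five are positive and $\Delta_\cc\neq0$.
Those of $\hat H'$ are $\mu=(\delta_1,\delta_2,J,k_\cc,1/\omega_p)$.
The weak dependence of the other coefficients on the biases, which is of relative order $u_j/\omega_p$, may be included in $\hat H'$.
At $\mu=0$, the frequencies $\nu=(\nu_1,\nu_2,\nu_3)$ of small oscillations about the states \eqref{eq:states} are the eigenvalues of
\begin{align}
A=\Delta_\cc\,\boldsymbol r\boldsymbol r^{\rm T}-\mathrm{diag}(\gamma_1,\gamma_2,0),\quad\boldsymbol r=(r_1,r_2,1)^{\rm T}.
\label{eq:A}
\end{align}

\textit{Result 2.}
Let $\theta_0$ be any point at which $|\nu_1|,|\nu_2|,|\nu_3|$ are distinct.
There is a neighborhood $\mathcal U$ of $(\theta_0,0)$ such that the following holds for almost every $(\theta,\mu)\in\mathcal U$, and also for almost every $\theta$ at $\mu=0$.
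For every gate time $t_g>0$, angle $\Theta$, and integer $N\geq1$, there are constants $c,\eps_0>0$ such that, for $0<\eps<\eps_0$:

(i) There are orthonormal logical states obeying Eq.~\eqref{eq:cov}, localized at the four classical steady states, with
\begin{align}
\|(\hat H-E)\hat P\|\leq c\,\eps^N
\label{eq:idle}
\end{align}
at $u=0$ for some real $E$.
They do not depend on $t_g$ or $\Theta$.
At $\mu=0$ they are the orthonormalized states \eqref{eq:states}.

(ii) There are smooth real pulses $u_1,u_2$, supported in $(0,t_g)$ and obeying $|u_j|\leq c\,\eps$, such that
\begin{align}
\big\|[\hat U(t_g)-\ee^{-\ii\vartheta}\hat R_{ZZ}(\Theta)]\hat P\big\|\leq c\,\eps^N
\label{eq:gate}
\end{align}
for some global phase $\vartheta$.

Equation~\eqref{eq:gate} holds in the untruncated three-mode Hilbert space.
It bounds the infidelity of every logical input by $c^2\alpha_1^{-2N}$, including leakage from the KPOs and the coupler.
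The pulses are combinations of finitely many $\eps$-independent shapes, so their bandwidth does not grow with $\alpha_1$.
The pumps and the coupler frequency stay constant, and the coupler can therefore be a fixed linear resonator.

The proof is given in the supplementary material.
It describes each of the two inequivalent wave packets, $s_1s_2=\pm1$, by the Taylor coefficients of the logarithm of its wave function up to degree $D=N+1$.
These coefficients oscillate at the frequencies $n\cdot\nu$, where $n$ is a triple of nonnegative integers with $1\leq|n|:=n_1+n_2+n_3\leq D$.
The central step shows that the two controls act independently on the two packets at \emph{every} such frequency.
The leading pulse is explicit.
Define
\begin{gather}
F=\prod_{1\leq|n|\leq D}\big[\partial_t^2+(n\cdot\nu)^2\big],\notag\\
\mathcal K=4\sum_{k=1}^3d_kF_k\partial_t,
\label{eq:F}
\end{gather}
where $F_k$ is $F$ without the factor $\partial_t^2+\nu_k^2$.
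At $\mu=0$, $d_k$ is $\rho$ times the product of the first two components of the $k$th real unit eigenvector of $A$; Eq.~\eqref{eq:G2} defines it in general.
For any real smooth $\chi\not\equiv0$ supported in $(0,t_g)$, we can take
\begin{align}
u_1&=\eps\,\Theta\,\frac{F^2\mathcal K\chi}{\int(F\mathcal K\chi)^2\,\dd t}+O(\eps^2),\notag\\
u_2&=\eps F\chi+O(\eps^2).
\label{eq:pulse}
\end{align}
The use of derivatives to place spectral zeros follows Refs.~\onlinecite{Motzoi,Xu}.
The $O(\eps^2)$ corrections remove the nonlinear leakage that those zeros leave.

The all-order accuracy does not depend on reversing the pump.

\textit{Result 3.}
Take in-phase pumps and $\mu=0$, which is the idle Hamiltonian of Ref.~\onlinecite{AokiFF}, and also allow a control $u_\cc(t)\hat a_\cc^\dag\hat a_\cc$.
For almost every $\theta$, and for all $t_g$, $\Theta$, and $N$, Eq.~\eqref{eq:gate} holds at small $\eps$ on the orthonormalized coherent-state basis, with $|u_\lambda|\leq c\,\eps^2$.

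Result 3 permits a direct comparison.
In the limit \eqref{eq:limit}, the pulse of Ref.~\onlinecite{Aoki} has $u_\lambda\propto\eps^2\sin(\pi t/t_g)$ to leading order.
It leaves normal mode $k$ with an amplitude of modulus
\begin{align}
\eps|f_k|\,\frac{2\pi t_g\,|\cos(\nu_kt_g/2)|}{|\pi^2-\nu_k^2t_g^2|}+O(\eps^2),
\label{eq:sine}
\end{align}
where the constants $f_k$ are not all zero.
Its infidelity is thus of order $\alpha_1^{-2}$, except at isolated gate times.
The same three controls, with the same scaling of their amplitudes, reach $O(\alpha_1^{-2N})$ for any $N$.

Results 2 and 3 are asymptotic, and we have not estimated $c$ or $\eps_0$, which depend on $N$ and $t_g$.
They concern the regime $\beta_1\beta_2\gg1$, whereas $\beta_1\beta_2\approx0.008$ in Table I of Ref.~\onlinecite{Aoki}.
We therefore do not claim a gate shorter than $18$\,ns for that particular device.
Photon loss, whose effect grows with $\alpha_j^2t_g$, will limit the useful order in practice.
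Result 1 holds for any cat size and can be combined with the existing gates at $\alpha\approx2$.
Within $\hat H_0$ and for the tabulated values, a $1.9$\,ns quarter turn of KPO 2 converts between the two pump configurations with an infidelity below $5\times10^{-5}$ for each basis state (see the supplementary material).

In conclusion, antiphase pumping turns the tuned $ZZ$ null of the single-resonator circuit into an exact consequence of symmetry.
Modulating the two qubit frequencies then gives an $R_{ZZ}$ gate, in any prescribed time, whose coherent error can be made smaller than any given power of $1/\alpha$.
For generic parameters, the energy gap thus sets no minimum gate time at any order of the large-cat expansion.
Quantitative bounds at moderate $\alpha$ and parallel gates in a lattice remain open.

\section*{SUPPLEMENTARY MATERIAL}
The supplementary material below proves Results 2 and 3 and derives the error of the quarter turn.

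\section*{DATA AVAILABILITY}
This work is analytical. All quoted numbers come from the cited literature or from the displayed formulas.

\begin{thebibliography}{99}
\bibitem{Cochrane} P. T. Cochrane, G. J. Milburn, and W. J. Munro, Phys. Rev. A \textbf{59}, 2631 (1999).
\bibitem{Goto} H. Goto, Phys. Rev. A \textbf{93}, 050301(R) (2016).
\bibitem{Puri} S. Puri, S. Boutin, and A. Blais, npj Quantum Inf. \textbf{3}, 18 (2017).
\bibitem{Grimm} A. Grimm \textit{et al.}, Nature \textbf{584}, 205 (2020).
\bibitem{Darmawan} A. S. Darmawan \textit{et al.}, PRX Quantum \textbf{2}, 030345 (2021).
\bibitem{Masuda} S. Masuda, T. Kanao, H. Goto, Y. Matsuzaki, T. Ishikawa, and S. Kawabata, Phys. Rev. Appl. \textbf{18}, 034076 (2022).
\bibitem{Xu} Q. Xu, J. K. Iverson, F. G. S. L. Brand\~ao, and L. Jiang, Phys. Rev. Res. \textbf{4}, 013082 (2022).
\bibitem{Kanao} T. Kanao and H. Goto, Phys. Rev. Res. \textbf{6}, 013192 (2024).
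\bibitem{Chono} H. Chono and H. Goto, APL Quantum \textbf{2}, 016110 (2025).
\bibitem{Yurtseven} K. Yurtseven \textit{et al.}, arXiv:2610.28749.
\bibitem{Ribeiro} H. Ribeiro, A. Baksic, and A. A. Clerk, Phys. Rev. X \textbf{7}, 011021 (2017).
\bibitem{Roque} T. Figueiredo Roque, A. A. Clerk, and H. Ribeiro, npj Quantum Inf. \textbf{7}, 28 (2021).
\bibitem{Aoki} T. Aoki, A. Tomonaga, K. Mizuno, and S. Masuda, Appl. Phys. Lett. \textbf{126}, 044004 (2025); arXiv:2410.00431.
\bibitem{AokiFF} T. Aoki and S. Masuda, arXiv:2511.11056.
\bibitem{Yamaji} T. Yamaji \textit{et al.}, arXiv:2212.13682.
\bibitem{Khalouf} J. Khalouf-Rivera, M. Carvajal, and F. P\'erez-Bernal, arXiv:2511.09164.
\bibitem{Spiller} T. P. Spiller \textit{et al.}, New J. Phys. \textbf{8}, 30 (2006).
\bibitem{Motzoi} F. Motzoi and F. K. Wilhelm, Phys. Rev. A \textbf{88}, 062318 (2013).
\bibitem{Maslov} V. P. Maslov, \textit{The Complex WKB Method for Nonlinear Equations I} (Birkh\"auser, Basel, 1994).
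\bibitem{Hagedorn} G. A. Hagedorn, Ann. Phys. (N.Y.) \textbf{269}, 77 (1998).
\bibitem{Arnold} V. I. Arnold, \textit{Geometrical Methods in the Theory of Ordinary Differential Equations}, 2nd ed. (Springer, New York, 1988).
\bibitem{Coron} J.-M. Coron and E. Cr\'epeau, J. Eur. Math. Soc. \textbf{6}, 367 (2004).
\end{thebibliography}

\widetext
\clearpage
\begin{center}
\textbf{\large Supplemental Material: Exact residual-$ZZ$ cancellation and a fixed-time two-qubit gate accurate to all orders for Kerr-cat qubits}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We first prove Result 2 under two nondegeneracy conditions, Eqs.~\eqref{eq:G1} and \eqref{eq:G2}, and then show that these hold almost everywhere.
We use three established techniques: complex WKB wave packets,\cite{Maslov,Hagedorn} Poincar\'e's formal linearization,\cite{Arnold} and the recovery at second order of a direction that linear control misses.\cite{Coron}
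As usual, $\hat H(t)$ is taken to generate a unitary evolution; we apply it only to polynomials times Gaussians.
We fix $D=N+1$.
All $O(\cdot)$ estimates are uniform for $0\leq t\leq t_g$.

\vskip\baselineskip
{\large\noindent Reduction to finitely many coefficients}
\vskip\baselineskip

Under the scaling \eqref{eq:limit}, the controlled Hamiltonian is $\eps^{-2}$ times a normally ordered polynomial in $\eps\hat a^\dag$ and $\eps\hat a$.
Its coefficients are real and analytic in $u$, $\eps^2$, $\theta$, and $\mu$.
At $u=0$, $\eps=0$, and $\mu=0$, this polynomial has the critical point
\begin{align}
z=(1,\ \ii\rho,\ -r_1-\ii\rho r_2),
\end{align}
with quadratic part $\delta z^\dag A\,\delta z$.
Since $\det A=\Delta_\cc\gamma_1\gamma_2\neq0$ and the $|\nu_k|$ are distinct at $\theta_0$, the linearized flow has six simple nonzero eigenvalues $\pm\ii\nu_k$.
Simple imaginary eigenvalues of a Hamiltonian matrix remain imaginary under small perturbations.
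Hence, in a connected neighborhood $\mathcal U$ of $(\theta_0,0)$, the critical point, the real frequencies $\nu_k$, and a Bogoliubov transformation diagonalizing the quadratic part are real analytic.

Let $\hat b_k$ be the resulting normal modes of $\hat a-z/\eps$.
Normal ordering only adds powers of $\eps^2$, so
\begin{align}
\hat H=\eps^{-2}\,{:}h_+(\eps\hat b^\dag,\eps\hat b;u,\eps^2){:}\,,\qquad
h_+(x,y;0,0)=\text{const}+\sum_k\nu_kx_ky_k+(\text{degree}\geq3).
\label{eq:h}
\end{align}
This describes the packet with $s:=s_1s_2=+1$.
The modes $\hat C\hat b_k\hat C$ describe the packet with $s=-1$, and its polynomial $h_-$ has the complex-conjugate coefficients.
By Hermiticity, $h_s(0,0;u,\eps^2)$ is real and therefore independent of $s$.
The other two packets follow by applying $\hat\Pi$, which commutes with $\hat H(t)$.
We omit the label $s$ where possible.

We use the Bargmann representation $\hat b^\dag=\zeta$, $\hat b=\nabla_\zeta$, and put $x=\eps\zeta$.
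For a formal wave function $\exp[S(x,t)/\eps^2]$, the Schr\"odinger equation reads
\begin{align}
\ii\partial_tS=\mathcal H[S]:=h(x,\nabla S+\eps^2\nabla;u,\eps^2)\,1,
\end{align}
with all factors of the first argument placed on the left.
We replace it by
\begin{align}
\ii\partial_tS=\big[\mathcal H[S]\big]_D,\qquad S=S_0(t)+X(x,t),
\label{eq:ode}
\end{align}
where $[\,\cdot\,]_D$ discards terms of degree above $D$ in $x$, and $X$ has only terms of degrees $1$ to $D$.
This is a finite system of ordinary differential equations.
It is smooth in $u$ and $\eps^2$, including at $\eps=0$, and its right-hand side does not contain $S_0$.

Our first condition is
\begin{align}
m\cdot\nu\neq0\quad\text{for all }m\in\mathbb Z^3\setminus\{0\}.
\label{eq:G1}
\end{align}
At $u=0$ and $\eps=0$, we seek a stationary $X_*=\sum_{3\leq|n|\leq D}X_nx^n$.
By Eq.~\eqref{eq:h}, the coefficient of $x^n$ in $h(x,\nabla X_*;0,0)$ is $(n\cdot\nu)X_n$ plus a polynomial in coefficients of lower degree.
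Thus $X_*$ is determined recursively.
Linearizing Eq.~\eqref{eq:ode} about $X_*$ at $\eps=0$ gives
\begin{align}
\ii\partial_t\,\delta S=\Big[\mathcal D\,\delta S+\sum_ju_jw_j\Big]_D,\qquad
\mathcal D=\nabla_yh(x,\nabla X_*;0,0)\cdot\nabla,\qquad
w_j=\partial_{u_j}h(x,\nabla X_*;0,0).
\label{eq:lin}
\end{align}
The operator $\mathcal D$ is $\sum_k\nu_kx_k\partial_k$ plus terms that raise the degree.
On polynomials with terms of degrees $1$ to $D$, it is therefore triangular, with distinct nonzero eigenvalues $n\cdot\nu$.
The implicit function theorem continues $X_*$ to a smooth family $X_*(\eps^2)$ that is stationary at $u=0$.
The families for $s=\pm1$ have conjugate coefficients, and $X_*(\eps^2)=0$ when $\mu=0$.
We always start from $X(0)=X_*(\eps^2)$ and $S_0(0)=0$.

\vskip\baselineskip
{\large\noindent Construction of the pulse}
\vskip\baselineskip

Let $\eta_k=x_k+O(x^2)$ be the eigenvector of the truncated $\mathcal D$ with eigenvalue $\nu_k$.
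Since $\mathcal D$ is a derivation, the truncated products $\eta^n=\prod_k\eta_k^{n_k}$ form its eigenbasis.
For $s=+1$, write $[w_j]_D=\text{const}+\sum_nw_{j,n}\eta^n$.
The corresponding coefficients for $s=-1$ are $w_{j,n}^*$.
Our second condition is
\begin{align}
d_n:=\mathrm{Im}(w_{1,n}^*w_{2,n})\neq0\quad\text{for }1\leq|n|\leq D.
\label{eq:G2}
\end{align}
When $n$ is the $k$th unit vector, we write $w_{j,k}$ and $d_k$.

Let $c_n^\pm$ be the coefficient of $\eta^n$ in $\delta S$ for $s=\pm1$.
Solving Eq.~\eqref{eq:lin}, we obtain
\begin{align}
\begin{pmatrix}c_n^+(t_g)\\c_n^-(t_g)\end{pmatrix}
=-\ii\ee^{-\ii n\cdot\nu t_g}
\begin{pmatrix}w_{1,n}&w_{2,n}\\w_{1,n}^*&w_{2,n}^*\end{pmatrix}
\int_0^{t_g}\ee^{\ii n\cdot\nu t}\begin{pmatrix}u_1\\u_2\end{pmatrix}\dd t.
\label{eq:moment}
\end{align}
The matrix has determinant $-2\ii d_n\neq0$.
By Eq.~\eqref{eq:G1}, the numbers $\pm n\cdot\nu$ are all distinct, so the functions $\cos(n\cdot\nu t)$ and $\sin(n\cdot\nu t)$ are linearly independent on any interval.
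Real pulses $u_j\in C_c^\infty(0,t_g)$ can therefore give the integrals arbitrary complex values.
Consequently, the real-linear map $\mathcal L:u\mapsto\{c_n^\pm(t_g)\}$ is onto for every $t_g>0$.
We fix a finite-dimensional space $V$ of pulse pairs on which $\mathcal L$ is bijective.

The rotation angle appears at second order.
Set $u=\eps v$, with $v$ in a bounded subset of a fixed finite-dimensional space.
The linear terms of Eq.~\eqref{eq:lin} give $\nabla S^s(0,t)=\eps\sigma^s(t)+O(\eps^2)$, where
\begin{align}
\ii\dot\sigma_k^s=\nu_k\sigma_k^s+f_k^s,\qquad\sigma^s(0)=0,\qquad
f_k^+=\sum_jw_{j,k}v_j,\qquad f_k^-=f_k^{+*}.
\label{eq:sigma}
\end{align}
Now evaluate Eq.~\eqref{eq:ode} at $x=0$.
The function $h(0,y;0,0)$ has no linear or quadratic terms.
Hermiticity makes the coefficient of $u_jy_k$ in $h$ the conjugate of that of $u_jx_k$.
Hence
\begin{align}
\ii\dot S_0^s=h(0,0;\eps v,\eps^2)+\eps^2\kappa_s+\eps^2\sum_kf_k^{s*}\sigma_k^s+O(\eps^3).
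\label{eq:S0}
\end{align}
The constant $\kappa_s$ comes from the operator $\eps^2\nabla$ in $\mathcal H$ acting on the derivatives of $X_*$, and $\kappa_-=\kappa_+^*$.
The real parts of the first two terms are thus independent of $s$.
The rotation angle is therefore
\begin{align}
\Theta(v,\eps):=-\eps^{-2}\,\mathrm{Im}\big[S_0^+(t_g)-S_0^-(t_g)\big]=Q(v)+O(\eps),\qquad
Q(v)=\sum_{s=\pm1}s\,\mathrm{Re}\sum_k\int_0^{t_g}f_k^{s*}\sigma_k^s\,\dd t.
\end{align}
It extends smoothly to $\eps=0$, because it is a smooth function of order $\eps^2$ divided by $\eps^2$.

Take $v_j=F\chi_j$ with real $\chi_j\in C_c^\infty(0,t_g)$.
Integration by parts in Eq.~\eqref{eq:moment} shows that $\mathcal Lv=0$.
Since $(\ii\partial_t-\nu_k)(\ii\partial_t+\nu_k)=-(\partial_t^2+\nu_k^2)$, the solution of Eq.~\eqref{eq:sigma} is
\begin{align}
\sigma_k^+=-(\ii\partial_t+\nu_k)F_k\sum_jw_{j,k}\chi_j,
\end{align}
and $\sigma_k^-$ is the same with $w_{j,k}^*$.
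The term proportional to $\nu_k$ contributes equally to both packets and cancels in $Q$.
The term with $\ii\partial_t$ contributes $2sd_k\int(F\chi_1)(F_k\dot\chi_2)\,\dd t$ to $\int f_k^{s*}\sigma_k^s\,\dd t$.
With Eq.~\eqref{eq:F}, this gives
\begin{align}
Q(F\chi_1,F\chi_2)=\int_0^{t_g}\chi_1\,F\mathcal K\chi_2\,\dd t.
\label{eq:Q}
\end{align}
The operator $\mathcal K$ is nonzero, because the rational function $\sum_kd_k/(\nu_k^2-\Omega^2)$ has distinct poles with nonzero residues.
A nonzero constant-coefficient differential operator cannot annihilate a nonzero function of compact support, so $F\mathcal K\chi\not\equiv0$.
Define
\begin{align}
v^{(\tau)}=\Big(\tau\,\frac{F^2\mathcal K\chi}{\int(F\mathcal K\chi)^2\,\dd t},\ F\chi\Big).
\end{align}
Then $\mathcal Lv^{(\tau)}=0$ and $Q(v^{(\tau)})=\tau$ for every real $\tau$.

Finally, put $v=v^{(\tau)}+v'$ with $v'\in V$, and impose
\begin{align}
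\eps^{-1}\big[X^\pm(t_g)-X_*^\pm(\eps^2)\big]=0,\qquad\Theta(v,\eps)=\Theta.
\label{eq:target}
\end{align}
These equations are smooth at $\eps=0$, where they reduce to $\mathcal Lv'=0$ and $Q(v)=\Theta$.
They are solved there by $(v',\tau)=(0,\Theta)$.
The Jacobian with respect to $(v',\tau)$ at this point is block triangular, with invertible diagonal blocks $\mathcal L|_V$ and $1$.
The implicit function theorem gives an exact solution of Eq.~\eqref{eq:target} for all small $\eps$, with $v=v^{(\Theta)}+O(\eps)$.
This is the pulse \eqref{eq:pulse}.

\vskip\baselineskip
{\large\noindent Error in the full Hilbert space}
\vskip\baselineskip

The function $\ee^{S/\eps^2}$ need not be normalizable, so we build a true state from it.
For the solution just found, write
\begin{align}
S(\eps\zeta,t)/\eps^2=S_0(t)/\eps^2+\sigma(t)\cdot\zeta+R(\zeta,t),
\end{align}
where $\sigma$ solves Eq.~\eqref{eq:sigma} for $v^{(\Theta)}$.
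We have $X=X_*(0)+O(\eps)$, and $X_*(0)$ starts at degree three.
All coefficients of the polynomials $R$ and $\partial_tR$ are therefore $O(\eps)$.
Define the normalizable state
\begin{align}
\Phi(\zeta,t)=\ee^{S_0/\eps^2+\sigma\cdot\zeta}\sum_{m=0}^{D}\frac{R^m}{m!},
\end{align}
and the differential operator
$\mathcal M=\ee^{-S_0/\eps^2-\sigma\cdot\zeta}(\ii\partial_t-\hat H)\,\ee^{S_0/\eps^2+\sigma\cdot\zeta}$.

The coefficients of $\mathcal M$ are polynomials in $\zeta$ that stay bounded as $\eps\to0$.
Indeed, a monomial of degree $q$ in $h$ enters $\hat H$ with a factor $\eps^{q-2}$.
The linear coefficients of $h$ are $O(\eps)$, and the constant term cancels against $\ii\dot S_0/\eps^2$ up to $O(1)$ by Eq.~\eqref{eq:S0}.
Equation~\eqref{eq:ode} gives the power-series identity
\begin{align}
\mathcal M\ee^R=\eps^{-2}\big([\mathcal H]_D-\mathcal H\big)\big|_{x=\eps\zeta}\;\ee^R.
\end{align}
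Each Taylor coefficient of the right-hand side is $O(\eps^{D-1})$.
Each Taylor coefficient of $\ee^R-\sum_{m\leq D}R^m/m!$, and of its time derivative, is $O(\eps^{D+1})$.
Thus $\mathcal M\sum_{m\leq D}R^m/m!$ is a polynomial of bounded degree whose coefficients are $O(\eps^{D-1})$.

The Bargmann norm of $\zeta^n\ee^{\sigma\cdot\zeta}$ is bounded for fixed $n$ and bounded $\sigma$.
The factor $|\ee^{S_0/\eps^2}|$ is bounded by Eq.~\eqref{eq:S0}, since $h(0,0;u,\eps^2)$ is real.
Duhamel's formula now yields
\begin{align}
\|\hat U(t_g)\Phi(0)-\Phi(t_g)\|\leq\int_0^{t_g}\|(\ii\partial_t-\hat H)\Phi\|\,\dd t=O(\eps^{D-1})=O(\eps^N).
\end{align}
By Eq.~\eqref{eq:target} and $\sigma(t_g)=0$, we have $\Phi(t_g)=\ee^{S_0(t_g)/\eps^2}\Phi(0)$.
Since $\|\Phi(0)\|=1+O(\eps)$, unitarity forces the modulus of this factor to be $1+O(\eps^N)$.
Its phase for $s=+1$ minus its phase for $s=-1$ is exactly $-\Theta$, as $\hat R_{ZZ}(\Theta)$ requires.

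The same residual estimate for the stationary solution gives $\|(\hat H-E)\Phi^+(0)\|=O(\eps^N)$ at $u=0$.
By Hermiticity, $E$ can be replaced by its real part.
The bound then also holds for $\Phi^-(0)=\hat C\Phi^+(0)$ and for $\hat\Pi\Phi^\pm(0)$.
These four states are polynomials times Gaussians whose centers are a distance of order $1/\eps$ apart, so their overlaps are exponentially small.
Normalization and symmetric orthonormalization therefore preserve the estimates as well as Eq.~\eqref{eq:cov}.
This proves Eqs.~\eqref{eq:idle} and \eqref{eq:gate}.

\vskip\baselineskip
{\large\noindent Validity of the nondegeneracy conditions}
\vskip\baselineskip

The recursions for $X_*$ and $\eta^n$ divide only by numbers $m\cdot\nu$ with $m\neq0$.
Hence each $d_n$, multiplied by a suitable product of such numbers, is real analytic on $\mathcal U$.
A real-analytic function on a connected domain either vanishes identically or vanishes on a set of measure zero.
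There are countably many conditions in all, even when $D$ is allowed to vary.
It thus suffices to show that none of them fails identically on the slice $\mu=0$.

On this slice, let $G(\Omega)=(\Omega-A)^{-1}$.
The cofactor formula gives
\begin{align}
G_{12}(\Omega)=G_{21}(\Omega)=\frac{r_1r_2\Delta_\cc\,\Omega}{\det(\Omega-A)}.
\label{eq:G12}
\end{align}
For $\Delta_\cc\neq0$, no eigenvalue of $A$ is zero, so the numerator does not vanish at any eigenvalue.
The resolvent of a real symmetric matrix has only simple poles.
It follows that the $\nu_k$ are simple and that the first two components of every eigenvector, whose product is the residue, are nonzero.
The eigenvalues are also simple at $\Delta_\cc=0$ if $\gamma_1\neq\gamma_2$.
Our analytic functions therefore extend to the connected domain
\begin{align}
\{\gamma_1,\gamma_2,\rho,r_1,r_2>0,\ \Delta_\cc\in\mathbb R\}\setminus\{\Delta_\cc=0,\ \gamma_1=\gamma_2\}.
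\end{align}
The signs of the eigenvectors play no role, since changing one multiplies $w_{1,n}$ and $w_{2,n}$ by the same sign.
For each condition, we now need only one point of this domain at which it holds.

As $r_1,r_2\to0$, the eigenvalues tend to $-\gamma_1$, $-\gamma_2$, and $\Delta_\cc$, which can be chosen rationally independent.
Thus no $m\cdot\nu$ vanishes identically, and Eq.~\eqref{eq:G1} holds almost everywhere.

For Eq.~\eqref{eq:G2}, use the variables $\xi=\eps\hat a^\dag-z^*$, which differ from $x$ by a real rotation.
Since $X_*=0$, Eq.~\eqref{eq:eff} gives
\begin{align}
\mathcal D=(A\xi)\cdot\nabla_\xi-\sum_{j=1,2}q_j\xi_j^2\,\partial_{\xi_j},\qquad
q_1=\frac{\gamma_1}{2},\qquad q_2=\frac{\ii\gamma_2}{2\rho},\qquad
w_j=|z_j|^2+z_j\xi_j.
\end{align}
Expand $\xi_\lambda=\sum_n\xi_{\lambda,n}\eta^n$ and apply $\mathcal D$.
The coefficients with $|n|=1$ are the components of the unit eigenvectors of $A$.
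For $|n|\geq2$, we find
\begin{align}
\xi_{\lambda,n}=-\sum_{j=1,2}G_{\lambda j}(n\cdot\nu)\,q_j\sum_{\substack{m+m'=n\\|m|,|m'|\geq1}}\xi_{j,m}\xi_{j,m'}.
\label{eq:rec}
\end{align}
In both cases, $d_n=\rho\,\mathrm{Re}(\xi_{1,n}^*\xi_{2,n})$.

In some unit of frequency, choose $-\gamma_1,-\gamma_2,\Delta_\cc\in(-2,-1)$ and small $r_j$, such that all $\nu_k\in(-2,-1)$ and Eq.~\eqref{eq:G1} holds.
For $|n|\geq2$, the number $n\cdot\nu<-2$ lies below the spectrum of $A$.
Hence $G_{11}(n\cdot\nu)<0$, and $G_{21}(n\cdot\nu)\neq0$ by Eq.~\eqref{eq:G12}.
Choose the eigenvectors with positive first components.
Now let $\rho\to\infty$, which sends $q_2\to0$ and leaves $A$ and $q_1$ unchanged.
In this limit, induction on $|n|$ in Eq.~\eqref{eq:rec} gives $\xi_{1,n}>0$ for every $n$, because every term is positive.
The same equation then shows that $\xi_{2,n}$ is real and nonzero.
Thus $d_n/\rho$ has a nonzero limit, and $d_n\neq0$ for sufficiently large $\rho$.
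This completes the proof of Result 2.

\vskip\baselineskip
{\large\noindent In-phase pumps}
\vskip\baselineskip

For Result 3, the two packets are centered at $z^\pm=(1,\pm\rho,-r_1\mp\rho r_2)$.
They have the same matrix $A$, and $S=0$ solves Eq.~\eqref{eq:ode} at $u=0$ for every $\eps$.
Equation~\eqref{eq:rec} holds with $q_2=\pm\gamma_2/(2\rho)$, and the control coefficients are $w_{\lambda,n}^\pm=z_\lambda^\pm\xi_{\lambda,n}^\pm$.
The matrix that replaces the one in Eq.~\eqref{eq:moment} has determinant
\begin{align}
-\rho\,(\xi_{1,n}^+\xi_{2,n}^-+\xi_{1,n}^-\xi_{2,n}^+).
\end{align}
At the test point above, this determinant divided by $\rho$ tends to $-2\xi_{1,n}\xi_{2,n}\neq0$ as $\rho\to\infty$.
For almost every $\theta$, the controls $u_1$ and $u_2$ therefore reach all coefficients of $X^\pm(t_g)$ at linear order.

The angle now appears at first order.
At $\eps=0$,
\begin{align}
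\mathrm{Im}\big[S_0^+(t_g)-S_0^-(t_g)\big]
=-\sum_\lambda\big(|z_\lambda^+|^2-|z_\lambda^-|^2\big)\int u_\lambda\,\dd t+O(u^2)
=-4\rho r_1r_2\int u_\cc\,\dd t+O(u^2).
\end{align}
The map from $u$ to $X^\pm(t_g)$ and this phase difference thus has a surjective derivative at $u=0$ and $\eps=0$.
It also vanishes at $u=0$ for all $\eps$.
The implicit function theorem gives $u=O(\eps^2)$ with $X^\pm(t_g)=0$ and phase difference $-\eps^2\Theta$.
The error estimate above, with $\sigma=0$, proves Result 3.

For the sinusoidal pulse $u_\lambda=\eps^2v_\lambda\sin(\pi t/t_g)+O(\eps^4)$ with constant $v_\lambda$, Eq.~\eqref{eq:lin} shows that the final amplitude of mode $k$ in packet $+$ has modulus
$\eps\,|f_k\int_0^{t_g}\sin(\pi t/t_g)\ee^{\ii\nu_kt}\,\dd t|+O(\eps^2)$.
Here $f_k$ is the projection of the vector $(v_\lambda z_\lambda^+)_\lambda$ on the $k$th eigenvector of $A$.
For $\Theta\neq0$ this vector is nonzero, because $v_\cc z_\cc^+\neq0$.
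Evaluating the integral gives Eq.~\eqref{eq:sine}.

\vskip\baselineskip
{\large\noindent Quarter turn between the two pump configurations}
\vskip\baselineskip

We use the transitionless rotation of Ref.~\onlinecite{Masuda} and choose its speed so that the coupler returns to equilibrium.
In $\hat H_0$ with $\Delta_\cc>0$, give pump 2 the phase $2\phi(t)$, where $\phi=\phi_0+\Omega t$, and add $-\Omega\hat a_2^\dag\hat a_2$.
Consider the trial state
$\ket{s_1\alpha_1,\ s_2\alpha_2\ee^{\ii\phi},\ B(t)-s_1\beta_1-s_2\beta_2\ee^{\ii\phi}}$.
The equation of motion of the coupler amplitude, with $B(0)=0$, gives
\begin{align}
\ii\dot B=\Delta_\cc B-\Omega s_2\beta_2\ee^{\ii\phi},\qquad
B(t)=\frac{\Omega s_2\beta_2\ee^{\ii\phi}}{\Delta_\cc+\Omega}\big[1-\ee^{-\ii(\Delta_\cc+\Omega)t}\big].
\end{align}
For $\Omega=\Delta_\cc/3$ and $t_r=3\pi/(2\Delta_\cc)$, the rotation angle is $\pi/2$ and $B(t_r)=0$.

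Attach to the trial state the phase $-\Delta_\cc\int\mathrm{Re}[(s_1\beta_1+s_2\beta_2\ee^{-\ii\phi})B]\,\dd t$.
The only residual in the Schr\"odinger equation is then the force $\Delta_\cc r_jB$ on each KPO.
Its norm is $\Delta_\cc|B|\sqrt{r_1^2+r_2^2}$, so the final state differs from the trial state in norm by at most
\begin{align}
\Delta_\cc\sqrt{r_1^2+r_2^2}\int_0^{t_r}|B|\,\dd t=\frac32\,\beta_2\sqrt{r_1^2+r_2^2}.
\end{align}
For $\Delta_\cc/2\pi=389$\,MHz, $g_{1\cc}/2\pi=23.1$\,MHz, $g_{2\cc}/2\pi=12.0$\,MHz, and $\alpha_2=2.05$, we obtain $t_r=1.93$\,ns and a norm error below $6.4\times10^{-3}$.
The infidelity is at most the square of this number.
The state-dependent part of the phase is $-s_1s_2\beta_1\beta_2[\sin\phi(t_r)-\sin\phi_0]$, which can be absorbed into the gate angle.
Two successive quarter turns restore the original pump configuration and exchange the labels of qubit 2.

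\end{document}
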